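# A one-determinant proof of Lángi's mean width theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lángi proved that, among three-dimensional parallelohedra of given volume, the regular truncated octahedron has the least mean width. We give a short proof, including uniqueness. In a suitable position, twice the volume is the determinant of a triangular $3\times3$ matrix whose trace is at most $2\sqrt2$ times the mean width. The theorem then follows from the AM–GM inequality for three numbers.

## 1. Introduction

A *parallelohedron* is a convex polytope whose translates tile $\mathbb R^3$. The *mean width* $w(P)$ is the width of $P$ averaged over all directions.

**Theorem (Lángi [6]).** *Every parallelohedron $P\subset\mathbb R^3$ satisfies*
$$w(P)\ \ge\ 3\cdot 2^{-7/6}\,(\operatorname{vol}P)^{1/3},$$
*with equality if and only if $P$ is a regular truncated octahedron.*

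### Previous proofs

Lángi [6] uses Petty's theorem on isotropic position, two polynomial identities for tetrahedra, and the Cauchy–Schwarz inequality. He then maximizes a cubic in six variables by Lagrange multipliers, with separate boundary cases. Kadlicskó, Lángi and Lyu [4] extend this method to weighted edge lengths.

The simplest earlier proof I know is that of the weighted simplex inequality of Hales and Song [3, Theorem 2.2]. It works in every dimension and is reproduced in dimension four by Novaga and Song [8]. It has four steps:

1. Cauchy–Schwarz over spanning trees bounds the squared volume by a product of two polynomials.
2. The first polynomial is bounded by Cauchy–Binet and AM–GM for the eigenvalues of a positive definite matrix.
3. The second is bounded by the weighted matrix-tree theorem and AM–GM for the eigenvalues of a graph Laplacian.
4. Equality is settled by identifying the Laplacian and exchanging edges between spanning trees.

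### What is new

We pair the generators of $P$ directly with those of the expected minimizer, in one matrix that need not be symmetric. Its determinant gives the volume exactly, so there is no splitting into two factors and no second extremal problem.

The proof needs no isotropic position, calculus, spanning trees, matrix-tree theorem or eigenvalues. It treats all five combinatorial types at once, and uniqueness is read off from the entries of the same matrix.

The individual tools are standard. Writing the volume of a unimodular zonotope as a determinant is well known [1], [3, Proposition 4.1]. Applying AM–GM to the diagonal of a triangular map is the idea of Knothe's proof of the Brunn–Minkowski inequality [5]. A related trace estimate is used for surface area in [3, Proposition 4.2].

Section 2 recalls the classical description of parallelohedra, which the earlier proofs also need. Section 3 proves the theorem. Section 4 gives two by-products. The appendix derives the classical description from the Minkowski–Venkov conditions, so no lemma of [6] or [3] is used.

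## 2. Classical background

Let $r_1,\dots,r_6$ be the column vectors
$$(1,1,0),\quad(1,-1,0),\quad(1,0,1),\quad(1,0,-1),\quad(0,1,1),\quad(0,1,-1).$$
Up to sign, they are the edge vectors of a regular tetrahedron. The Minkowski sum $\sum_k[0,r_k]$ is a regular truncated octahedron: once it is centered, its vertices are the permutations of $(0,\pm1,\pm2)$.

We use Fedorov's description of parallelohedra [2] in the following form.

**Normal form.** *Every parallelohedron is a translate of*
$$P=\sum_{k=1}^6[0,z_k],\qquad z_k=\lambda_kGr_k,\tag{1}$$
*for some invertible matrix $G$ and numbers $\lambda_k\ge0$.*

For a three-element set $I$ of indices, let $z_I$ be the matrix with columns $z_k$, $k\in I$, in increasing order. Define $r_I$ in the same way. As for any sum of segments,
$$w(P)=\frac12\sum_k|z_k|,\qquad \operatorname{vol}P=\sum_I|\det z_I|.\tag{2}$$
The first formula holds because the width in direction $u$ is $\sum_k|\langle z_k,u\rangle|$, and $|\langle z,u\rangle|$ has mean $|z|/2$ on the unit sphere. The second is the usual volume formula for zonotopes [10].

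## 3. Proof of the theorem

Write $P$ as in (1), and put
$$M=(m_{ij})=\sum_{k=1}^6 z_kr_k^{\mathsf T}.$$

**The determinant.** Each $\det r_I$ is even, since every $r_k$ has even coordinate sum. Also $|\det r_I|\le(\sqrt2)^3<4$. Hence $\det r_I\in\{0,\pm2\}$. By the Cauchy–Binet formula and (1),
$$\det M=\sum_I\det z_I\,\det r_I,\qquad \det z_I=\Big(\prod_{k\in I}\lambda_k\Big)\det G\,\det r_I .$$
So the term indexed by $I$ has absolute value $2|\det z_I|$, and all nonzero terms have the sign of $\det G$. By (2),
$$|\det M|=2\operatorname{vol}P.\tag{3}$$

**The trace.** Applying an orthogonal map $Q$ to $P$, while keeping the $r_k$ fixed, replaces $z_k$, $G$, $M$ by $Qz_k$, $QG$, $QM$. By Gram–Schmidt, we may therefore assume that $M$ is upper triangular with positive diagonal. Then
$$
3(2\operatorname{vol}P)^{1/3}=3(m_{11}m_{22}m_{33})^{1/3}
\ \le\ \operatorname{tr}M=\sum_k\langle z_k,r_k\rangle
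\ \le\ \sqrt2\sum_k|z_k|=2\sqrt2\,w(P).\tag{4}
$$
This is the required inequality.

**Equality.** If equality holds, the second inequality in (4) forces $z_k=\mu_kr_k$ with $\mu_k\ge0$. The entries of $M$ below the diagonal are then $\mu_1-\mu_2$, $\mu_3-\mu_4$ and $\mu_5-\mu_6$, and they vanish. The diagonal entries are therefore
$$2(\mu_1+\mu_3),\qquad 2(\mu_1+\mu_5),\qquad 2(\mu_3+\mu_5),$$
and equality in AM–GM makes them equal. So all the $\mu_k$ are equal, and $P$ is a regular truncated octahedron.

Conversely, if $z_k=\mu r_k$ for all $k$, with $\mu>0$, then $M=4\mu\,\mathrm{Id}$ and (4) is an equality. ∎

*Geometric meaning.* When all $\lambda_k$ are positive, the columns of $M$ are the vectors joining the centers of opposite quadrilateral faces of $P$. Identity (3) says that these three axes span a parallelepiped with the volume of two tiles, like the cubic cell of the body-centered cubic lattice.

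## 4. Two by-products

This section is not needed for the theorem. It shows what the same argument gives with other reference vectors.

**Proposition.** *Let $u_1,\dots,u_m$ be unit vectors spanning $\mathbb R^n$, any $n$ of which have determinant $0$ or $\pm\delta$, where $\delta>0$. Let $Z=\sum_k[0,z_k]$ be $n$-dimensional, where $z_k=\lambda_kGu_k$ with $\lambda_k\ge0$ and $G$ invertible. Then*
$$\sum_k|z_k|\ \ge\ n(\delta\operatorname{vol}Z)^{1/n}.$$
*Equality holds if and only if, after an orthogonal map, $z_k=\mu_ku_k$ with $\mu_k\ge0$ and $\sum_k\mu_ku_ku_k^{\mathsf T}$ is a multiple of the identity.*

*Proof.* Put $M=\sum_k z_ku_k^{\mathsf T}$. As in (3), $|\det M|=\delta\operatorname{vol}Z$. After an orthogonal map, $M$ is upper triangular with positive diagonal, and
$$n(\det M)^{1/n}\le\operatorname{tr}M=\sum_k\langle z_k,u_k\rangle\le\sum_k|z_k|.$$
Equality forces $z_k=\mu_ku_k$ with $\mu_k\ge0$. Then $M$ is symmetric and triangular with equal diagonal entries, so it is scalar. Conversely, the stated conditions make both inequalities equalities. ∎

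**(a) All dimensions.** Take the edge vectors of a regular $n$-simplex with unit edges. Then $\delta=\sqrt{(n+1)/2^n}$, and we recover the Hales–Song inequality [3, Theorem 2.2] for every $n$.

**(b) Elongated dodecahedra.** These are the parallelohedra (1) with exactly one $\lambda_k$ equal to zero. For this type, Table 1 of [6] gives a lower bound and lists the minimizer as not known. Take
$$u_{1,2}=\tfrac12(\pm\sqrt3,0,1),\qquad u_{3,4}=\tfrac12(0,\pm\sqrt3,1),\qquad u_5=(0,0,1).$$
Since $u_1+u_2=u_3+u_4=u_5$, these are five of the edge vectors of the tetrahedron with vertices $0,u_1,u_3,u_5$. Any two tetrahedra with labelled vertices are affinely equivalent, so every elongated dodecahedron has, up to translation, the form in the Proposition. Here $\delta=3/4$, which gives Lángi's bound
$$w(P)\ge 3^{4/3}\,2^{-5/3}(\operatorname{vol}P)^{1/3}.$$

The matrix $\sum_k\mu_ku_ku_k^{\mathsf T}$ is diagonal exactly when $\mu_1=\mu_2$ and $\mu_3=\mu_4$. Its diagonal entries are then $\tfrac32\mu_1$, $\tfrac32\mu_3$ and $\tfrac12(\mu_1+\mu_3)+\mu_5$. It is therefore scalar exactly when $\mu_1=\dots=\mu_4=2\mu_5$. So the bound is attained, and up to similarity the unique minimizer is the zonotope generated by
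$$(\pm\sqrt3,0,1),\qquad(0,\pm\sqrt3,1),\qquad(0,0,1).$$

## Appendix. Proof of the classical normal form

We use two standard facts.

- The faces of a parallelohedron are centrally symmetric. For each edge, the number of faces having an edge parallel to it is four or six. These conditions are due to Minkowski, Venkov and McMullen; see [7].
- A polytope whose two-dimensional faces are centrally symmetric is a sum of segments [9, §3.5].

Thus $P$ is a sum of pairwise nonparallel segments. Their directions form a finite, noncollinear set $X$ in the real projective plane. Call a line *connecting* if it contains at least two points of $X$. Each connecting line corresponds to a pair of opposite faces of $P$, whose edge directions are the points of $X$ on that line. Hence:

$(*)$ *Each point of $X$ lies on at most three connecting lines.*

In particular, no line contains four points of $X$, as one sees by joining them to a point of $X$ off the line.

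We claim that there are four lines, no three concurrent, whose six intersection points include $X$.

*Case 1: no three points of $X$ are collinear.* Then $|X|\le4$ by $(*)$. So $X\subseteq\{a,b,c,d\}$ for four points in general position. Take the lines $ab$, $bc$, $cd$, $da$.

*Case 2: a line $\ell$ contains three points $p,q,s$ of $X$.* Regard $\ell$ as the line at infinity, and put $Y=X\setminus\ell$. By $(*)$, the only connecting lines through $y\in Y$ are $yp$, $yq$, $ys$. So a line through two points of $Y$ has direction $p$, $q$ or $s$, and contains no third point of $Y$.

If $Y$ contained four points, their six joining lines would form three parallel pairs. This would give a parallelogram with parallel diagonals, which is impossible. Hence $|Y|\le3$, and $Y$ is contained in the vertex set of a triangle with side directions $p,q,s$. Take $\ell$ and the three side lines. This proves the claim.

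The directions of $r_1,\dots,r_6$ are the six intersection points of the four projective lines $x_1\pm x_2\pm x_3=0$. Any two quadruples of lines in general position are projectively equivalent. So there is an invertible $G$ such that every generating segment of $P$ is parallel to some $Gr_k$. Since $[0,-z]$ is a translate of $[0,z]$, we obtain (1) with $\lambda_k\ge0$, taking $\lambda_k=0$ for the unused directions. ∎
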